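\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{On the twelve classes of three-dimensional integrable Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-15mm}

\begin{abstract}
We find all non-degenerate Lagrangians
$$
\int f(u_x,u_y,u_t)\,dx\,dy\,dt
$$
which are integrable by the method of hydrodynamic reductions. The cubic
$d^3f=0$ meets the conic $d^2f=0$ in six points. We prove that, for an
integrable density, the multiplicities of these points are constant and
determine $f$ up to projective equivalence and analytic continuation. Thus
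there are exactly twelve complex classes: one for each partition of six, and
the class of linear equations. We give a canonical form for each class and
determine all degenerations between the classes. There are $29$ real classes.

As a consequence, there are exactly five non-quadratic polynomial integrable
densities up to complex affine equivalence. Four of them were found by
Ferapontov, Khusnutdinova and Tsarev, who conjectured that there are no others.
The conjecture fails, and the only exception is
$$
f=u_xu_y+u_xu_t^2+u_x^7 .
$$
We also give a short proof that the theta series proposed by Ferapontov and
Odesskii satisfies the integrability conditions.
\end{abstract}

\section{Introduction}

A dispersionless equation in three dimensions is called integrable if, for
every $n$, it has a family of $n$-component hydrodynamic reductions depending
on $n$ functions of one variable \cite{GT,FK}. Ferapontov, Khusnutdinova and
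Tsarev \cite{FKT} applied this test to the Euler--Lagrange equations
\begin{equation}\label{EL}
(f_{u_x})_x+(f_{u_y})_y+(f_{u_t})_t=0 .
\end{equation}
Put $p=(a,b,c)=(u_x,u_y,u_t)$. Let $d^kf$ be the symmetric differentials of
$f(p)$, let $f_i$, $f_{ij}$ be its partial derivatives, and let
$$
H=\det(f_{ij}),\qquad M=\begin{pmatrix}0&f_j\\ f_i&f_{ij}\end{pmatrix}.
$$
The density is \emph{non-degenerate} if $H\ne0$. The main theorem of \cite{FKT}
says that in this case (\ref{EL}) is integrable if and only if the following
quartic form in $da,db,dc$ vanishes:
\begin{equation}\label{E}
E(f):=H\,d^4f-d^3f\,dH-3\det(dM)=0 .
\end{equation}
The same paper lists the polynomial solutions of degree at most five. Apart from
quadrics there are three cubics and one quartic, and it was conjectured that
higher degrees give nothing more.

Ferapontov and Odesskii \cite{FO} noticed that (\ref{E}) is invariant under the
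$20$-dimensional group $G$ generated by
\begin{equation}\label{G}
\tilde p=\frac{(l_1,l_2,l_3)}{l},\quad \tilde f=\frac fl
\qquad\mbox{and}\qquad \tilde f=f+l_4 ,
\end{equation}
where $l,l_1,\dots,l_4$ are affine functions of $p$, and $l,l_1,l_2,l_3$ are
linearly independent. The transformations of the first kind are induced by
linear changes of $x,y,t,u$. Those elements of $G$ for which $l$ is constant
form the $17$-dimensional group used in \cite{FKT}; we call them \emph{affine
equivalences}. It was shown in \cite{FO} that $G$ has an open orbit on the
solution space of (\ref{E}), and a theta series was proposed for the
corresponding `master density'.

In this paper we determine all orbits. Until Sect.~5 a density is a
non-degenerate holomorphic germ. Two densities are \emph{equivalent} if they are
connected by finitely many transformations from $G$ and analytic continuations
through non-degenerate points.

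Our tool is the following invariant. At every point $p$ the equation $d^2f=0$
defines a smooth conic, the dispersion curve of (\ref{EL}). Parametrise it by a
quadratic vector polynomial $v(z)$, and put
\begin{equation}\label{Q}
Q(z)=d^3f\,(v(z),v(z),v(z)).
\end{equation}
We regard $Q$ as a binary form of degree six, so that $z=\infty$ is a root of
multiplicity $6-\deg Q$, and call it the \emph{characteristic sextic}. The
\emph{type} of $f$ at $p$ is the partition $\m=(m_1,\dots,m_r)$ of $6$ formed by
the multiplicities of the distinct roots of $Q$. If $Q\equiv0$ we say that the
type is $0$.

\medskip

{\bf Example 1.} For the dKP density $f=ab+c^2+a^3$ one can take
$v=(1,-3a-z^2,z)$. Then $Q=6$, and the type is $(6)$. For the Boyer--Finley
density $f=ab+e^c$ one has $v=(1,-\frac12e^cz^2,z)$ and $Q=e^cz^3$, so the type
is $(3,3)$.

\medskip

{\bf Example 2.} For $f=abc$ the cubic $d^3f=0$ is the coordinate triangle, and
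the conic $a\,db\,dc+b\,da\,dc+c\,da\,db=0$ passes through its three vertices.
The type is $(2,2,2)$.

\medskip

Our first main result is that the type, which is read off from the $3$-jet of
$f$ at one point, is a complete invariant.

\begin{theorem}\label{T1}
{\rm(i)} The type of an integrable density does not depend on the point. Two
integrable densities are equivalent if and only if they have the same type. All
twelve types occur.

{\rm(ii)} If $Q\not\equiv0$ has $r$ distinct roots, the symmetries of $f$ in the
Lie algebra of $G$ form a subalgebra of dimension $6-r$. For type $0$ the
dimension is $7$.

{\rm(iii)} An integrable density of type $\m'\ne\m$ is a limit of integrable
densities of type $\m$ if and only if $\m'=0$ or $\m'$ is obtained from $\m$ by
merging parts.
\end{theorem}

The proof is given in Sect.~2. To write down representatives, let
$\Lambda=\mathbb Z[e^{2\pi i/3}]$, let $\sigma$ be the Weierstrass sigma
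function of this lattice, and put
\begin{equation}\label{Theta}
\vartheta(c)=\sum_{\alpha\in\Lambda}e^{|\alpha|^2c},\qquad
\Theta(a,b,c)=ab+\sum_{\alpha\in\Lambda\setminus0}
\frac{\sigma(\alpha a)\,\sigma(\alpha b)}{\alpha^2}\,e^{|\alpha|^2c}.
\end{equation}
Up to a rescaling of $c$, the function $\Theta$ is the series proposed in
\cite{FO}.

\begin{theorem}\label{T2}
A density is integrable if and only if it is equivalent to one of the following
twelve pairwise inequivalent densities:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l||l|l}
\mbox{type}&\mbox{density}&\mbox{type}&\mbox{density}\\ \hline
0&ab+c^2&(3,3)&ab+e^c\\
(6)&ab+c^2+a^3&(3,2,1)&ab+ae^c\\
(5,1)&ab+c^2+2a^2c-a^4&(3,1,1,1)&ab+\sigma(a)e^c\\
(4,2)&ab+ac^2&(2,2,1,1)&ab\,\vartheta(c)\\
(4,1,1)&ab+ac^2+a^7&(2,1,1,1,1)&b\,\Theta_b(a,0,c)\\
(2,2,2)&abc&(1,1,1,1,1,1)&\Theta(a,b,c)
\end{array}
$$
\end{theorem}

This is proved in Sect.~3. We call the last three densities of the right column
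\emph{modular}. In Sect.~4 we settle the polynomial problem in all degrees,
together with two more general problems.

\begin{theorem}\label{T3}
Let $f$ be a solution of {\rm(\ref{E})} with $H\not\equiv0$.

{\rm(i)} If $f$ is a polynomial, it is affinely equivalent to exactly one of the
six densities in the left column of the table. In particular, its degree is
$2$, $3$, $4$ or $7$.

{\rm(ii)} If $f$ is an algebraic function, then it is rational, and is obtained
from one of these six polynomials by a transformation from $G$.

{\rm(iii)} If $f$ is an entire function on $\C^3$, it is affinely equivalent to
exactly one of the nine non-modular densities.
\end{theorem}

Thus the conjecture of \cite{FKT} is false, and becomes true once one density is
added. The corresponding equation is
\begin{equation}\label{seven}
u_{xy}+2u_tu_{xt}+u_xu_{tt}+21u_x^5u_{xx}=0 .
\end{equation}
In Sect.~5 we show that equations of different types are not related by any
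contact transformation, and that there are exactly $29$ classes over the reals.

\medskip

{\bf Remark on earlier work.} Several ingredients of this picture are known.
The class of $d^3f$ modulo $d^2f$ is the classical Fubini--Pick form of the graph
of $f$, which vanishes exactly for quadrics \cite{NS}. For quasilinear equations
the analogous tensor measures the failure of linear degeneracy \cite{FM}; the
underlying projective geometry is developed in \cite{BFT}.

The nonlinear densities of the form $ab+\varphi(a,c)$ in the table correspond,
under a partial Legendre transformation, to the integrable Hamiltonian
potentials in \cite[Theorem~2]{FOS}; see also \cite{GFN}. In particular,
(\ref{seven}) corresponds to the potential $V^2/(2W)+\alpha W^7$ of \cite{FOS},
so it is not new as an integrable system. The three modular densities were
written down in \cite{FO}. The integrability of $ab\,\vartheta(c)$ was proved
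there, while that of $\Theta$ was stated without proof, on computational
evidence.

Two unpublished projects are also relevant. Cl\'ery, Ferapontov, Odesskii and
Zagier \cite{CFOZ} have identified the generic density as a Picard modular form,
as reported in \cite{XFP}. A talk by Ferapontov \cite{Lille} announces ongoing
work with Opanasenko on degenerations and on the classification of non-generic
densities. We have not seen \cite{CFOZ} and know only the outline of
\cite{Lille}, so we claim no priority for individual entries of the table or for
the fact that $\Theta$ is integrable. Our main contribution is the complete
invariant of Theorem~\ref{T1}, with the completeness results that follow from
it. We know of no published proof of any of these.

\medskip

Besides classical facts on elliptic and modular functions, we use three
published results.

\begin{itemize}
\item[(K1)] \cite[Theorem 1 and Sect.~2]{FKT} Integrability is equivalent to
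(\ref{E}), and this system is in involution. Hence every $3$-jet with $H\ne0$
extends to a unique solution, which depends holomorphically on the jet.
\item[(K2)] \cite[Sect.~2]{FO} If the matrix of $l,l_1,l_2,l_3$ in (\ref{G}) has
determinant $1$, then for any function $f$ the pull-back of $E(\tilde f)$ is
$l^4E(f)$. The same holds for determinant $-1$, as one sees by composing with
$a\to-a$.
\item[(K3)] \cite[Sect.~3.1, Theorem~4]{FO} The density $ab\,\vartheta(c)$
satisfies (\ref{E}).
\end{itemize}

\section{The characteristic sextic: proof of Theorem~1}

We first show that a solution is determined, modulo $G$, by its sextic at one
point. Then we compute how the sextic changes when the point moves.

Write $g$ and $C$ for the symmetric bilinear and trilinear forms $d^2f$ and
$d^3f$. For a vector $v$ define the $g$-symmetric operator $A_v$ by
$g(A_vw,w')=C(v,w,w')$. Note that $A_vw=A_wv$.

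An affine equivalence moves the base point to the origin and makes $f(0)=0$,
$df(0)=0$. For a linear form $\theta$ the transformation
\begin{equation}\label{special}
\tilde f(p)=(1+\theta(p))\,f\Big(\frac{p}{1+\theta(p)}\Big)
\end{equation}
belongs to $G$. At the origin it preserves $g$ and replaces $C(v,v,v)$ by
$C(v,v,v)-3\theta(v)g(v,v)$. Hence it preserves $Q$ and replaces $\tr A_v$ by
$\tr A_v-5\theta(v)$. Every element of $G$ defined at the base point is a
composition of (\ref{special}) and affine equivalences. So the type at a point
is $G$-invariant, and every germ can be \emph{normalised} by the conditions
\begin{equation}\label{norm}
f=0,\quad df=0,\quad g=db^2-2\,da\,dc,\quad \tr A_v=0\ \mbox{ for all }v
\qquad\mbox{at } p=0 .
\end{equation}
For normalised germs we take $v(z)=(1,z,z^2/2)$. Restriction to this conic maps
ternary cubics onto binary sextics, and its kernel consists of the multiples of
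$g$. It is therefore an isomorphism on trace-free cubics. By (K1),
\begin{quote}
\emph{normalised integrable germs are in bijection with binary sextics.}
\end{quote}
The transformations which fix the origin and preserve (\ref{norm}) are
$f(p)\to\mu^{-2}f(\mu Rp)$, where $(\mu,R)\in K:=\C^*\times SO(3,\C)$. Here $\mu$
rescales $Q$, and $SO(3,\C)=PGL(2,\C)$ moves its roots by M\"obius
transformations.

Now let $p$ move along a straight segment with velocity $w$, and let a dot
denote the derivative along the segment. Transport $v(z)$ by the Levi-Civita
connection of $g$, that is, $\dot v=-\frac12A_wv$. Primes will denote
derivatives in $z$.

\begin{lemma}\label{L1}
If $f$ satisfies {\rm(\ref{E})}, then
\begin{equation}\label{transport}
\dot Q=UQ+VQ',
\end{equation}
where $U$ and $V$ are polynomials in $z$ depending analytically on the point. At
a point where $\tr A_v=0$ for all $v$,
\begin{equation}\label{V}
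V=\frac1{60}\left(Q'''\omega-6Q''\omega'+30Q'\omega''\right),\qquad
\omega(z)=g(w,v(z)).
\end{equation}
\end{lemma}

\begin{proof}
For any vector $v$ put $A=A_v$. Let $s_1$ be the trace of $A$ and $s_2$ the sum
of its principal $2\times2$ minors, so that $\adj A=A^2-s_1A+s_2$. Then
$dH(v)=s_1H$ and
$$
\det dM(v)=\det\begin{pmatrix}0&(gv)^T\\ gv&gA\end{pmatrix}
=-H\,g(v,(\adj A)v).
$$
Thus (\ref{E}) reads
$$
d^4f(v,v,v,v)=4s_1\,C(v,v,v)-3g(Av,Av)-3s_2\,g(v,v).
$$
Differentiate this identity with respect to $v$ in the direction $w$, and then
put $v=v(z)$. Since $g(v,v)=0$, we get
$$
d^4f(w,v,v,v)=Q\tr A_w+g\big(w,\ 3s_1Av-3A^2v-\tfrac32s_2v\big).
$$
Adding $3C(\dot v,v,v)=-\frac32g(w,A^2v)$ gives
\begin{equation}\label{Qdot}
\dot Q=Q\tr A_w+g(w,Y),\qquad Y=3s_1Av-\tfrac92A^2v-\tfrac32s_2v .
\end{equation}
We compute $Y$ in the basis $e_0=v$, $e_1=v'$, $e_2=v''$. Parallel transport
preserves scalar products, so the only non-zero ones are $g(e_1,e_1)=1$ and
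$g(e_0,e_2)=-1$. Write $C_{ijk}=C(e_i,e_j,e_k)$ and
$$
Q=C_{000},\quad \rho=C_{001},\quad \alpha=C_{002},\quad \beta=C_{011},\quad
\gamma=C_{012},\quad \delta=C_{022}.
$$
Then
$$
Ae_0=-\alpha e_0+\rho e_1-Qe_2,\quad
Ae_1=-\gamma e_0+\beta e_1-\rho e_2,\quad
Ae_2=-\delta e_0+\gamma e_1-\alpha e_2 .
$$
Consequently $s_1=\beta-2\alpha$,
$s_2=\alpha^2-2\alpha\beta+2\gamma\rho-\delta Q$, and
$$
A^2e_0=(\alpha^2-\gamma\rho+\delta Q)e_0+((\beta-\alpha)\rho-\gamma Q)e_1
+(2\alpha Q-\rho^2)e_2 .
$$
In $Y$ the terms $\alpha^2$ and $\alpha\beta$ cancel, and what remains is
$$
Y=\tfrac32\rho\,\big(\gamma e_0-(\alpha+\beta)e_1+3\rho e_2\big)
+Q\,\big(-3\delta e_0+\tfrac92\gamma e_1-3(\alpha+\beta)e_2\big).
$$
Since $Q'=3\rho$, equation (\ref{Qdot}) has the form (\ref{transport}) with
$$
V=\tfrac12\big(\gamma\omega-(\alpha+\beta)\omega'+3\rho\,\omega''\big).
$$
Finally, $\rho'=\alpha+2\beta$ and $\alpha'=2\gamma$. In the trace-free case
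$\beta=2\alpha$, so $\alpha=Q''/15$ and $\gamma=Q'''/30$. This gives (\ref{V}).
\end{proof}

\noindent{\bf The type is constant.} Let $\epsilon$ be the parameter on the
segment, with $\epsilon=0$ at any chosen point. Let $\psi_\epsilon$ be the local
flow of $\dot z=-V$. By (\ref{transport}), for small $\epsilon$ and for $z$ in a
fixed disc, $Q(\epsilon,\psi_\epsilon(z))$ equals $Q(0,z)$ times a non-vanishing
holomorphic function. If $Q(0,z)\equiv0$, the sextic therefore stays zero.
Otherwise we may assume, after a M\"obius transformation, that all six roots are
finite and lie in the disc. Then each root $z_i$ keeps its multiplicity and moves
with the velocity
\begin{equation}\label{vel}
\dot z_i=-V(z_i).
\end{equation}
Hence the type is constant along segments, and so on every connected domain
where $H\ne0$. In particular, equivalent densities have the same type.

\medskip

\noindent{\bf The type determines the class.} There is only one normalised germ
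of type $0$. Let $X_\m$ be the set of sextics of type $\m=(m_1,\dots,m_r)$. It is
a connected manifold of dimension $r+1$. Near $Q=k\prod(z-z_i)^{m_i}$ it has the
coordinates $k,z_1,\dots,z_r$. Equivalence of normalised germs divides $X_\m$
into $K$-invariant classes, and it suffices to show that each class is open.

Let $f$ be normalised, with sextic $Q\in X_\m$. Using $K$ we may assume that
$Q=z^6+\dots$. For $p$ near the origin let $Q_p\in X_\m$ be the sextic of $f$ at
$p$, with $v(z)$ transported along the segment from $0$ to $p$. It is the sextic
of a normalisation of the germ of $f$ at $p$. Hence the image of the holomorphic
map
\begin{equation}\label{sub}
K\times(\C^3,0)\to X_\m,\qquad ((\mu,R),\,p)\mapsto(\mu,R)\cdot Q_p,
\end{equation}
lies in the class of $Q$.

We claim that (\ref{sub}) is a submersion at $\mu=1$, $R=1$, $p=0$. The factor
$\C^*$ changes $k$ and fixes the roots. The factor $PGL(2,\C)$ gives the root
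velocities $P(z_i)$, where $P$ is any polynomial of degree at most two. The
variable $p$ gives the velocities (\ref{vel}), where $\omega$ in (\ref{V}) is any
polynomial of degree at most two. For $\omega=1,z,z^2$ we find, respectively,
$$
V=2z^3+\dots,\qquad V=-z^4+\dots,\qquad V=2z^5+\dots
$$
Together with $1,z,z^2$ these span all polynomials of degree at most five. Such
polynomials take arbitrary values at $r\le6$ distinct points, which proves the
claim. So every class is open, and $X_\m$ is a single class. All types occur
because every sextic comes from a normalised germ. This proves (i).

\medskip

\noindent{\bf Symmetries and degenerations.} By (K1), integrable germs at the
origin form a $20$-dimensional manifold, in which (\ref{norm}) cuts out the
$7$-dimensional slice of sextics. The stabiliser of the origin in $G$ has
dimension $17$ and moves every germ into this slice, uniquely up to the
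$4$-dimensional group $K$. Hence the germs of type $\m$ form a submanifold of
dimension $13+(r+1)$, and those of type $0$ a submanifold of dimension $13$. The
Lie algebra of $G$ is tangent to these submanifolds because the type is constant.
It spans their tangent spaces because (\ref{sub}) is a submersion. The isotropy
subalgebras thus have dimensions $20-(14+r)=6-r$ and $20-13=7$. This proves (ii).

The closure of $X_\m$ consists of $X_\m$, of $0$, and of the strata $X_{\m'}$
with $\m'$ obtained from $\m$ by merging parts. By (K1), solutions converge near
a point if and only if their $3$-jets converge. This proves (iii), and
Theorem~\ref{T1}.

\section{Canonical forms: proof of Theorem~2}

By Theorem~\ref{T1} it is enough to check that each density in the table
satisfies (\ref{E}) and has the stated type. The density $abc$ is integrable by
\cite{FKT}, and its type was found in Example~2.

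\subsection{Densities of the form $ab+\varphi(a,c)$}

Put $da=1$, $dc=z$ and $D=\partial_a+z\partial_c$. Then $H=-\varphi_{cc}$ and
$\det(dM)=(D\varphi_{ac})^2-D\varphi_{aa}D\varphi_{cc}$, so (\ref{E}) becomes
\begin{equation}\label{phi}
\varphi_{cc}\,D^4\varphi=D^3\varphi\;D\varphi_{cc}
+3\big(D\varphi_{aa}\,D\varphi_{cc}-(D\varphi_{ac})^2\big).
\end{equation}
The conic is parametrised by $v=(1,-\frac12D^2\varphi,z)$, and $Q=D^3\varphi$.

\medskip

\noindent{\bf Case 1: $\varphi=c^2+ka^3$.} Both sides of (\ref{phi}) vanish, and
$Q=6k$. The type is $0$ for $k=0$ and $(6)$ for $k=1$.

\medskip

\noindent{\bf Case 2: $\varphi=c^2+2a^2c-a^4$.} Both sides of (\ref{phi}) equal
$-48$, and $Q=12z-24a$. The type is $(5,1)$.

\medskip

\noindent{\bf Case 3: $\varphi=ac^2+ka^7$.} Here $H=-2a$, $Q=6z^2+210ka^4$, and
(\ref{phi}) is the identity
$$
2a\cdot840ka^3=2\,(6z^2+210ka^4)+3\,(420ka^4-4z^2).
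$$
The type is $(4,2)$ for $k=0$ and $(4,1,1)$ for $k\neq0$.

\medskip

\noindent{\bf Case 4: $\varphi=\psi(a)e^c$.} All terms of (\ref{phi}) containing
$z$ cancel, leaving $\psi\psi''''-4\psi'\psi'''+3\psi''^2=0$. In terms of
$P=-(\log\psi)''$ this is $P''=6P^2$. It holds for $\psi=1,\,a,\,\sigma(a)$, which
give $P=0,\,a^{-2},\,\wp(a)$; recall that $\wp'^2=4\wp^3-g_3$ with $g_3\ne0$ for
the lattice $\Lambda$. With $\eta=z+\psi'/\psi$ we have
\begin{equation}\label{cubic}
Q/\varphi=\eta^3-3P\eta-P' .
\end{equation}
This is $\eta^3$ for $\psi=1$, and $(\eta-1/a)^2(\eta+2/a)$ for $\psi=a$. For
$\psi=\sigma$ its discriminant is $27g_3\ne0$. The types are $(3,3)$, $(3,2,1)$
and $(3,1,1,1)$.

\medskip

{\bf Remark.} The integrability of (\ref{seven}) can also be seen from the
dispersionless Lax pair
$$
S_x=2\int_0^{u_x/\sqrt{S_t}}\frac{ds}{\sqrt{1-35s^6}},\qquad
S_y=-2u_tS_t+\frac25\,S_t\sqrt{S_t^3-35u_x^6}
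$$
(see \cite{FOS} for another form). Indeed, put $\xi=S_t$ and
$\varrho=\sqrt{\xi^3-35a^6}$, and write the pair as $S_x=A(a,\xi)$,
$S_y=-2c\xi+B(a,\xi)$. Then $A_a=2\xi/\varrho$, $A_\xi=-a/\varrho$,
$B_a=-21a^5A_a$ and $A_aB_\xi-A_\xi B_a=2\xi$. Hence $S_{xy}-S_{yx}$ is $A_a$ times
the left hand side of (\ref{seven}).

\subsection{Integrability of the modular densities}

We show that $E(\Theta)$ is a modular object whose weight is too small for it to
be non-zero. The proof compares the order of vanishing at the cusp with the order
of vanishing along $a=b=0$. This device is familiar from dimension estimates for
Siegel modular forms, see for example \cite{Aoki}.

Put $\kappa=2\pi/\sqrt3$ and $q=e^c$. For the lattice $\Lambda$ one has
$\sigma(x)=\sum_{n\ge0}\sigma_nx^{6n+1}$ with $\sigma_0=1$, and
$$
\sigma(x+\lambda)=e^{\ell_\lambda(x)}\sigma(x),\qquad
\ell_\lambda(x)=\kappa\bar\lambda x+\big(\tfrac\kappa2+\pi i\big)|\lambda|^2,
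\qquad\lambda\in\Lambda .
$$
Hence $|\sigma(x)|e^{-\kappa|x|^2/2}$ is periodic and bounded, and the series
$\Theta$ converges locally uniformly in the convex domain
$$
\B=\{2\,{\rm Re}\,c+\kappa(|a|^2+|b|^2)<0\}.
$$
We need two transformation laws of the kind observed in \cite{FO}. Since
$\ell_{\alpha\lambda}(\alpha a)=|\alpha|^2\ell_\lambda(a)$,
\begin{equation}\label{heis}
\Theta\circ T_\lambda=\Theta+\lambda b,\qquad
T_\lambda(a,b,c)=(a+\lambda,\ b,\ c-\ell_\lambda(a)),
\end{equation}
and similarly with $a$ and $b$ interchanged. Next, expansion in $a,b$ gives
\begin{equation}\label{taylor}
\Theta=\sum_{m,n\ge0}\sigma_m\sigma_na^{6m+1}b^{6n+1}\vartheta_{m+n}(c),\qquad
\vartheta_n(c)=\sum_{\alpha\in\Lambda}\alpha^{6n}e^{|\alpha|^2c},
\end{equation}
where $\vartheta_0=\vartheta$. Put $l=-c/\kappa$. The lattice
$(2/\sqrt3)^{1/2}\Lambda$ has covolume one, and its dual is obtained from it by
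multiplication by $i$. For $l>0$ the Fourier transform of
$x^de^{-\pi|x|^2/l}$ on $\C$ is $(-i)^dl^{d+1}x^de^{-\pi l|x|^2}$. So Poisson
summation gives $\vartheta_n(\kappa^2/c)=l^{6n+1}\vartheta_n(c)$, and therefore
\begin{equation}\label{inv}
\Theta\circ W=\Theta/l,\qquad W(a,b,c)=(a/l,\ b/l,\ \kappa^2/c).
\end{equation}
The maps $T_\lambda$ and $W$ preserve $\B$. They are projective, with
determinants $1$ and $-1$. By (K2) the form $E=E(\Theta)$ satisfies
\begin{equation}\label{Einv}
T_\lambda^*E=E,\qquad W^*E=l^4E .
\end{equation}

We also recall the classical valence bound, with a proof.

\begin{lemma}\label{L2}
Let $h(c)=\sum_{n\ge N}h_nq^n$ be non-zero and holomorphic for ${\rm Re}\,c<0$,
and let $h(\kappa^2/c)=\pm l^wh(c)$ for an integer $w$. Then $6N\le w$.
\end{lemma}

\begin{proof}
In the variable $\tau=c/(2\pi i)$ the map $c\to\kappa^2/c$ is
$\tau\to-1/(3\tau)$. The product $\Delta=q\prod_{n\ge1}(1-q^n)^6(1-q^{3n})^6$ has
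no zeros in the half-plane, and $\Delta(\kappa^2/c)=l^6\Delta(c)$ by the
transformation law of the Dedekind eta function. So $h^{12}/\Delta^{2w}$ is
invariant under $\tau\to\tau+1$ and $\tau\to-1/(3\tau)$. These maps bring every
point into the region $|{\rm Re}\,\tau|\le\frac12$, $|\tau|^2\ge\frac13$, where
${\rm Im}\,\tau\ge1/\sqrt{12}$. If $6N>w$, then $h^{12}/\Delta^{2w}$ is
holomorphic for $|q|<1$, vanishes at $q=0$, and attains its maximal modulus at an
interior point. It is then zero, a contradiction.
\end{proof}

\begin{proposition}\label{P1}
The three modular densities satisfy {\rm(\ref{E})}.
\end{proposition}

\begin{proof}
Write $E=\sum E^{m,n}$, where $E^{m,n}$ is homogeneous of degree $m$ in $(a,da)$
and of degree $n$ in $(b,db)$. Put
$\Theta^{\mu,\nu}=(\mu\nu)^{-1}\Theta(\mu a,\nu b,c)$. The form $E(f)$ is quartic
in $f$, and a linear change of $p$ multiplies it by the square of the
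determinant. Hence
$$
E(\Theta^{\mu,\nu})=\sum\mu^{m-2}\nu^{n-2}E^{m,n}.
$$
By (\ref{taylor}), $\Theta^{\mu,\nu}$ is a power series in $\mu^6,\nu^6$ with the
constant term $ab\,\vartheta(c)$. Together with (K3) this gives
\begin{equation}\label{cong}
E^{m,n}=0\ \mbox{ unless }\ m\equiv n\equiv2\ ({\rm mod}\ 6),\qquad
E^{2,2}=E(ab\,\vartheta)=0 .
\end{equation}

Suppose that $E\ne0$. Then $E=q^NE_N+q^{N+1}E_{N+1}+\dots$ with $N\ge0$ and
$E_N\ne0$, where the $E_j$ are quartic forms whose coefficients are entire
functions of $a,b$.

Let $k$ be the \emph{highest} power of $dc$ in $E_N$, and let
$\chi(a,b)\,da^idb^jdc^k$ be a non-zero term of $E_N$, so that $i+j+k=4$. We have
$T_\lambda^*q=qe^{-\ell_\lambda(a)}$ and $T_\lambda^*dc=dc-\kappa\bar\lambda\,da$.
By the choice of $k$, the first relation in (\ref{Einv}) gives
$$
\chi(a+\lambda,b)=e^{N\ell_\lambda(a)}\chi(a,b),
$$
and the same law holds in $b$. A non-zero entire function of one variable
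obeying this law vanishes at $0$ to order at most $N$. Otherwise its quotient by
$\sigma^N$ would be a non-zero entire elliptic function with a zero. Apply this
to $\chi$ as a function of $a$, and then to its first non-zero Taylor coefficient
as a function of $b$. We find that $\chi$ contains a monomial $a^sb^t$ with
$s,t\le N$. Therefore
$$
E^{m,n}\ne0\qquad\mbox{for}\quad m=s+i,\quad n=t+j .
$$

Now let $k'\le k$ be the \emph{lowest} power of $dc$ in this $E^{m,n}$. Let
$h(c)\neq0$ be the coefficient in $E^{m,n}$ of a monomial in $a,b,da,db$ times
$dc^{k'}$. Clearly $h=O(q^N)$. The map $W$ commutes with rescalings of $a$ and
$b$, so $W^*E^{m,n}=l^4E^{m,n}$. Moreover $W^*dc=-dc/l^2$, while
$W^*da\equiv da/l$ and $W^*db\equiv db/l$ modulo $dc$. By the choice of $k'$,
$$
h(\kappa^2/c)=\pm l^wh(c),\qquad w=4+m+n+2k'\le 8+k+s+t\le12+2N .
$$
Lemma~\ref{L2} gives $6N\le12+2N$, so $N\le3$. Hence $m,n\le N+4\le7$. By
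(\ref{cong}) all such $E^{m,n}$ vanish. This contradiction proves that
$E(\Theta)=0$.

It follows that $E(\Theta^{\mu,\nu})=0$ for all $\mu,\nu$. The other two modular
densities are the limits $\Theta^{1,0}$ and $\Theta^{0,0}$.
\end{proof}

\subsection{Types of the modular densities}

The lattice $\Lambda$ has six elements of norm $1$ and none of norm $2$. So each
modular density has the form
$$
f=ab+\phi+O(q^3),\qquad \phi=6\,\psi_1(a)\psi_2(b)\,q ,
$$
where $(\psi_1,\psi_2)$ is $(\sigma(a),\sigma(b))$ for $\Theta$, is
$(\sigma(a),b)$ for $b\,\Theta_b(a,0,c)$, and is $(a,b)$ for $ab\,\vartheta(c)$.
Fix $a,b\notin\Lambda$ and let $q\to0$. Then $H=-\phi+O(q^2)$ is non-zero for
small $q\neq0$. The conic $d^2f=0$ tends to the pair of lines $da\,db=0$. The cubic
$d^3f/\phi$ tends to
$$
\eta^3-3\eta\,(P_1\,da^2+P_2\,db^2)-P_1'\,da^3-P_2'\,db^3,\qquad
\eta=d\log\phi,\quad P_i=-(\log\psi_i)'' .
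$$
This cubic does not pass through the point $da=db=0$, and on each of the two
lines it restricts to a polynomial (\ref{cubic}). So the limiting curves have
$6$, $5$ and $4$ distinct common points, respectively. Isolated intersection
points of complex plane curves persist under small perturbations. Hence $Q$ has
at least $6$, $5$ and $4$ distinct roots.

If $f$ is linear in $b$, the point $(0:1:0)$ lies on the conic and is a singular
point of the cubic, so it is a multiple root of $Q$. The same holds for
$(1:0:0)$ if $f$ is linear in $a$. The types are therefore $(1,1,1,1,1,1)$,
$(2,1,1,1,1)$ and $(2,2,1,1)$. Theorem~\ref{T2} is proved.

\section{Polynomial, algebraic and entire densities: proof of Theorem~3}

Associate with $f$ the homogeneous function
$F(\xi)=\xi_0f(\xi_1/\xi_0,\xi_2/\xi_0,\xi_3/\xi_0)$. The group $G$ acts by
$F\to F\circ L+\ell$, where $L\in GL(4,\C)$ and $\ell$ is a linear form. This
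action commutes with analytic continuation. Hence, if $f_0$ is the canonical form
of $f$, then
\begin{equation}\label{cont}
F_0\ \mbox{ is an analytic continuation of }\ F\circ L+\ell
\end{equation}
for some $L$ and $\ell$. Affine equivalences are those for which $L$ preserves the
hyperplane $\xi_0=0$.

\medskip

\noindent{\bf Algebraic densities.} If $f$ is algebraic then so is $f_0$. The six
densities in the right column are periodic and non-constant in $c$, so they are
not algebraic. Thus $f_0$ is a polynomial, $F_0$ is rational, and (\ref{cont}) is
an identity of rational functions. This proves (ii).

\medskip

\noindent{\bf Entire densities.} Let $f=\sum f^{(k)}$ be entire, with $f^{(k)}$
homogeneous of degree $k$. Then
$$
F=\sum_{k\ge0}\xi_0^{1-k}f^{(k)}(\xi_1,\xi_2,\xi_3)
$$
is single-valued and holomorphic for $\xi_0\ne0$. Since $H\not\equiv0$, some
$f^{(k)}$ with $k\ge2$ is non-zero. By the uniqueness of Laurent expansions, $F$
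does not extend holomorphically to any point of the hyperplane $\xi_0=0$. Hence
every continuation of $F\circ L+\ell$ is a germ of this same function, and its
singular set is exactly one hyperplane.

If $f_0$ is not modular, it is entire, and the singular set of $F_0$ is also
$\xi_0=0$. By (\ref{cont}), $L$ preserves this hyperplane. So $f$ is affinely
equivalent to $f_0$.

Suppose that $f_0$ is modular. By (\ref{cont}) it extends holomorphically to
$\C^3\setminus\Pi$, where $\Pi$ is empty or is a plane of singular points. As
$f_0$ is holomorphic in $\B$ and $\B\setminus\Pi$ is connected, $\Pi$ does not meet
$\B$. So $\Pi$ meets the line $a=b=0$ in at most one point. Then
$$
\vartheta(c)=\partial_a\partial_bf_0(0,0,c)
$$
extends holomorphically to $\C$ with at most one point removed. This is
impossible, because $\vartheta(2\pi in-\epsilon)\to+\infty$ as $\epsilon\to+0$ for
every integer $n$. This proves (iii); uniqueness holds because the types are
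different. Part (i) follows from (iii), since affine equivalences take
polynomials to polynomials.

\section{Contact invariance and real forms}

One may ask whether transformations more general than (\ref{G}) identify some of
the twelve equations. They do not.

\begin{proposition}\label{P2}
If the equations {\rm(\ref{EL})} of two integrable densities are related by a
local contact transformation, then the densities have the same type.
\end{proposition}

\begin{proof}
The first step, the reduction to point transformations, is in the spirit of
\cite{BGG}. Let $x^1,x^2,x^3$ be the independent variables, and put $\pi_j=df_j$.
On the $6$-dimensional contact hyperplane at a point of the $1$-jet space consider
$$
\Psi=\pi_1\wedge dx^2\wedge dx^3+\pi_2\wedge dx^3\wedge dx^1
+\pi_3\wedge dx^1\wedge dx^2 .
$$
This form is effective, that is, its product with the symplectic form is zero.
Evaluation on the Lagrangian planes $dp_i=\sum u_{ij}dx^j$ identifies effective
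$3$-forms with linear combinations of the minors of all orders of $(u_{ij})$, and
$\Psi$ corresponds to $\sum f_{ij}u_{ij}$. Any such combination has degree at most
one along every direction of rank one. If it is divisible by $\sum f_{ij}u_{ij}$,
the quotient is constant along generic directions of rank one, and is therefore
constant. So the equation determines $\Psi$ up to a factor.

Since $H\ne0$, the forms $\pi_j,dx^j$ are a coframe. The map
$X\mapsto\iota_X\Psi\wedge\Psi$ kills the vertical space $dx^j=0$. It sends the
vectors dual to $dx^1,dx^2,dx^3$ to
$-2\,\pi_2\wedge\pi_3\wedge dx^1\wedge dx^2\wedge dx^3$ and its cyclic
permutations, which are independent. Thus the equation determines the vertical
space, and a contact equivalence must be a point transformation.

Over a fixed point $(x,y,t,u)$, a point transformation acts on $p$ and on the
second order part of the equation in the same way as its differential. This is a
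linear change of $x,y,t,u$, which induces an element of $G$. After applying that
element we have $d^2\tilde f=\mu(p)\,d^2f$ for a non-vanishing function $\mu$. Then
$d^3\tilde f=\mu\,d^3f+d\mu\,d^2f$, and the two sextics are proportional.
\end{proof}

Finally, consider smooth real densities. They are analytic by (K1) and the
uniqueness theorem for ordinary differential equations. Define equivalence as
before, with real transformations (\ref{G}) and continuation through real
non-degenerate points.

\begin{proposition}\label{P3}
There are exactly $29$ classes of real integrable densities. The equation
{\rm(\ref{EL})} is hyperbolic for $25$ of them and elliptic for $4$.
\end{proposition}

\begin{proof}
We normalise as in Sect.~2, with $g$ equal to $db^2-2\,da\,dc$ or to
$da^2+db^2+dc^2$. Normalised germs correspond to real trace-free cubics. The zero
cubic gives one class in each signature. Up to a real factor, a non-zero cubic is
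the same as an effective divisor of degree six on the conic which is invariant
under conjugation. The real version of (\ref{sub}) is a submersion, because the
complexification of its differential is surjective. Hence the classes correspond
to the connected components of the spaces of such divisors with prescribed
multiplicities, modulo the real orthogonal group.

In the definite case the conic has no real points. A divisor is a configuration
of total multiplicity three in the quotient of the conic by conjugation, which is
a connected surface. The components correspond to the three partitions of $3$.
This gives $3+1=4$ classes.

In the indefinite case the real points form a circle, and the group
$PGL(2,\mathbb R)$ can reverse its orientation. A class is given by two data. The
first is the partition of some $k\le3$ formed by the multiplicities of the roots
in the upper half-plane. The second is the cyclic sequence, up to reversal, of the
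multiplicities of the real roots, whose sum is $6-2k$. For $k=0,1,2,3$ there are
$1,1,2,3$ partitions and $12,5,2,1$ sequences; here $(2,2,1,1)$ is the only
partition with two different cyclic arrangements. With the zero cubic this gives
$12+5+4+3+1=25$ classes.
\end{proof}

{\bf Remark.} Among the non-zero polynomial types only $(4,1,1)$ and $(2,2,2)$
split over the reals, each into two classes, and none of these types is elliptic.
By the argument of Sect.~4, a real non-quadratic polynomial integrable density is
affinely equivalent over $\mathbb R$ to exactly one of the seven densities
$$
ab+c^2+a^3,\quad ab+ac^2,\quad abc,\quad a(b^2+c^2),\quad
ab+c^2+2a^2c-a^4,\quad ab+ac^2\pm a^7 .
$$

\begin{thebibliography}{99}

\bibitem{Aoki} H. Aoki, Estimating Siegel modular forms of genus 2 using Jacobi
forms, J. Math. Kyoto Univ. {\bf 40} (2000) 581--588.

\bibitem{BGG} R. Bryant, P. Griffiths and D. Grossman, Exterior Differential
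Systems and Euler--Lagrange Partial Differential Equations, University of Chicago
Press, 2003; arXiv:math/0207039.

\bibitem{BFT} P.A. Burovskiy, E.V. Ferapontov and S.P. Tsarev, Second order
quasilinear PDEs and conformal structures in projective space, Internat. J. Math.
{\bf 21} (2010) 799--841; arXiv:0802.2626.

\bibitem{CFOZ} F. Cl\'ery, E.V. Ferapontov, A. Odesskii and D. Zagier, Integrable
Lagrangians and Picard modular forms, work in progress, as cited in \cite{Lille}.

\bibitem{Lille} E.V. Ferapontov, Integrable Lagrangians, modular forms and
degenerations (based on a project with S. Opanasenko), talk at `Integrable Systems
and Automorphic Forms', Lille, May 2024.

\bibitem{FK} E.V. Ferapontov and K.R. Khusnutdinova, On the integrability of
(2+1)-dimensional quasilinear systems, Comm. Math. Phys. {\bf 248} (2004)
187--206.

\bibitem{FKT} E.V. Ferapontov, K.R. Khusnutdinova and S.P. Tsarev, On a class of
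three-dimensional integrable Lagrangians, Comm. Math. Phys. {\bf 261} (2006)
225--243; arXiv:nlin/0407035.

\bibitem{FM} E.V. Ferapontov and J. Moss, Linearly degenerate partial differential
equations and quadratic line complexes, Comm. Anal. Geom. {\bf 23} (2015)
91--127.

\bibitem{FO} E.V. Ferapontov and A.V. Odesskii, Integrable Lagrangians and modular
forms, J. Geom. Phys. {\bf 60} (2010) 896--906; arXiv:0707.3433 (we follow the
numbering of the arXiv version).

\bibitem{FOS} E.V. Ferapontov, A.V. Odesskii and N.M. Stoilov, Classification of
integrable two-component Hamiltonian systems of hydrodynamic type in 2+1
dimensions, J. Math. Phys. {\bf 52} (2011) 073505; arXiv:1007.3782.

\bibitem{GT} J. Gibbons and S.P. Tsarev, Reductions of the Benney equations, Phys.
Lett. A {\bf 211} (1996) 19--24.

\bibitem{GFN} B. Gormley, E.V. Ferapontov and V.S. Novikov, On a class of
integrable Hamiltonian equations in 2+1 dimensions, arXiv:2101.10282.

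\bibitem{NS} K. Nomizu and T. Sasaki, Affine Differential Geometry, Cambridge
University Press, 1994.

\bibitem{XFP} L. Xue, E.V. Ferapontov and M.V. Pavlov, On a class of 3D
second-order integrable Lagrangians and their dispersive deformations,
arXiv:2608.15155.

\end{thebibliography}

\end{document}
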